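\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem*{rem*}{Remark}
\newtheorem*{exa*}{Examples}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hb}{\bar{H}}

\title{Unramified cohomology of algebraic tori in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colliot-Th\'el\`ene asked for the unramified cohomology $\Hb^n_{nr}(F(T),\Q/\Z(n-1))$ of an algebraic torus $T$. We show that tori have nonzero unramified cohomology in every degree $n\ge2$ over every global field, and even over fields of cohomological dimension one. For an odd prime $p\neq\mathrm{char}(F)$ and any Galois extension $K/F$ with group $(\Z/p)^r$, we construct a torus split by $K$ whose $n$-th group has $p$-rank at least $n\binom rn$ for all $n\ge 2$. We also find nonzero classes of every degree for norm one tori of \'etale algebras over $p$-adic fields.
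\end{abstract}

\maketitle

\section{Introduction}

To an integral variety $X$ over a field $F$, Colliot-Th\'el\`ene and Ojanguren \cite{CO} attached the unramified cohomology groups $H^n_{nr}(F(X),\Q/\Z(n-1))$, which we recall in \S\ref{sec:pre}. The quotient by the classes coming from $F$ is denoted $\Hb^n_{nr}(F(X),\Q/\Z(n-1))$.

These quotients are stable birational invariants and vanish for rational varieties. Asok \cite{Aso} and Schreieder \cite{Sch} constructed complex unirational varieties for which they are nonzero in any given degree $n\geq 2$; for quadric bundles over non-closed fields see \cite{Li}. The groups also have arithmetic content. For instance, in degree three they govern weak approximation for tori over $p$-adic function fields \cite{HSS}.

Let $T$ be a torus over $F$. Colliot-Th\'el\`ene \cite[p.~39]{CT} asked for the groups $\Hb^n_{nr}(F(T),\mu_m^{\otimes(n-1)})$, for all $n$ and all $m$ invertible in $F$. The case $n=2$ is the unramified Brauer group, computed in \cite{CS}. For $n=3$ there is an exact sequence of Blinstein and Merkurjev \cite{BM}, from which Long and Wei \cite{LW} computed the odd part of the group for norm one tori of abelian extensions. For $n=4,5$, Demarche and Long \cite{DL} obtained exact sequences whose terms include cycle groups of classifying spaces. They also exhibited a nonzero degree four invariant of torsors under a torus which is not flasque.

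One can raise the degree of an unramified class by adjoining variables to $F$ and multiplying by their Kummer classes. Over a fixed field such as $\Q$ this device is not available, and we know of no earlier example of a torus over a global or local field with $\Hb^n_{nr}\neq0$ for some $n\geq4$. We prove that nonzero classes exist in all degrees. The only requirement on the field is that it has a suitable Galois extension.

\begin{thmA}
Let $p\neq\mathrm{char}(F)$ be a prime and $K/F$ a Galois extension with group $(\Z/p)^r$, $r\geq2$. Put $\epsilon=0$ if $p$ is odd and $\epsilon=1$ if $p=2$. There is an explicit torus $T$, isogenous to $R_{K/F}(\Gm)^r$, such that for every $n\geq2$
$$
\Hb^n_{nr}(F(T),\Q/\Z(n-1))\supset(\Z/p)^{d_n},\qquad d_n=r\binom{r-1-\epsilon}{n-1}.
$$
\end{thmA}

For odd $p$ one has $d_n=n\binom rn$, so an extension of rank $r$ gives classes in all degrees from $2$ to $r$. Over $p$-adic fields, a different method applies to norm one tori whose dimension grows only linearly with $n$. We write $F_\chi$ for the cyclic extension defined by a character $\chi$.

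\begin{thmB}
Let $F$ be a finite extension of $\Q_p$ and $n\geq2$. Let $\chi,\psi_1,\dots,\psi_{n-1}\in H^1(F,\Z/p)$ be linearly independent, with $\chi$ unramified. Let $W=R^{(1)}_{A/F}(\Gm)$, where $A=F_\chi\times\prod_{i}(F_{\psi_i}\times F_{\chi-\psi_i})$. Then
$$
\Hb^n_{nr}(F(W),\Q/\Z(n-1))\supset\Z/p.
$$
\end{thmB}

Such characters exist whenever $n\leq[F:\Q_p]+1$.

In degree $n\le3$ every unramified class comes from the \'etale motivic cohomology of a smooth compactification. Theorem A implies that this fails for tori in every degree $n\geq4$. In particular, over every number field there is a smooth projective toric variety whose \'etale motivic cycle map is not injective on the torsion of $CH^3$ (Corollary \ref{cor:exotic}). For failures of injectivity on other varieties, see \cite{SS}.

Both theorems are lower bounds. The exact determination of the groups for $n\geq4$ remains open.

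Our classes are combinations of explicit symbols. They are unramified because of a relation in degree two, as in the constructions of \cite{Sal,CO,Pey}. The difficulty is to show that they are nonzero. For Theorem A we use Voevodsky's Milnor operations, which were applied to generic nonvanishing in group cohomology by Tezuka and Yagita \cite{TY}. The new point is to make the relation linear over the field $\F_{p^r}$. The Milnor operations are semilinear for this structure, and the question reduces to the fact that the function $x^{p^{r-1}}$ on $\F_{p^r}$ is not a polynomial of smaller degree. For Theorem B we trade the wild ramification of constant extensions for ramification in independent variables, using the deformation from Artin--Schreier to Kummer theory of \cite{SOS}.

\section{Preliminaries}\label{sec:pre}

This section collects the facts we need on unramified and motivic cohomology and derives a nonvanishing criterion. We fix a prime $p\neq\mathrm{char}(F)$ and consider only $p$-primary coefficients. Let $\Gamma=\Gal(F^{sep}/F)$ and $\bar Y=Y\times_FF^{sep}$. Cohomology is \'etale unless otherwise indicated, and cup products are often written as products.

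Let $v$ be a rank one discrete valuation of a field $E\supset F$, trivial on $F$, with valuation ring $O$ and residue field $\kappa$. The residue map
$$
\partial_v:H^n(E,\mu_p^{\otimes j})\longrightarrow H^{n-1}(\kappa,\mu_p^{\otimes(j-1)})
$$
factors through the completion of $E$, and its kernel is the image of $H^n(O,\mu_p^{\otimes j})$. It sends the Kummer class $(f)$ of $f\in E^*$ to $v(f)$. For a class $x$ defined over $F$ one has $\partial_v(xy)=\pm x_\kappa\,\partial_v(y)$. The group $H^n_{nr}(E,\mu_p^{\otimes j})$ is the intersection of the kernels of all $\partial_v$, and likewise for $\Q_p/\Z_p(j)$.

Let $Y$ be smooth and integral, and let $\mathcal H^n$ be the Zariski sheaf associated with $H^n$. The group $H^0_{Zar}(Y,\mathcal H^n)$ injects into $H^n(F(Y))$ and contains $H^n_{nr}(F(Y))$, with equality if $Y$ is proper \cite[\S4]{CT}. So a class on $Y$ which vanishes over $F(Y)$ vanishes at every point of $Y$ over every field. For a torus $T$, evaluation at $1$ identifies $\Hb^n_{nr}(F(T))$ with the group of unramified classes vanishing at $1$.

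We write $H_M$ for motivic cohomology and put $H^{i,j}(Y)=H^i_M(Y,\Z/p(j))$. This group is zero for $i>2j$, and for $i>j$ if $Y$ is the spectrum of a field. The following are standard consequences of the norm residue theorem of Rost and Voevodsky.

\begin{thm}[\cite{V2,V3}; see also \cite{Kah} for (b) and {\cite[\S5]{V2}} for (d)]\label{thm:RV}
Let $Y$ be a smooth integral $F$-variety, $E/F$ a field extension and $q\geq1$.
\begin{enumerate}
\item[(a)] The map $H^{i,q}(Y)\to H^i(Y,\mu_p^{\otimes q})$ is bijective for $i\leq q$. For $i=q+1$ it is injective, and its image consists of the classes which vanish over $F(Y)$.
\item[(b)] There is a natural exact sequence
\begin{multline*}
H^{q+2}(Y,\Z_{(p)}(q))\longrightarrow H^0_{Zar}(Y,\mathcal H^{q+1}(\Q_p/\Z_p(q)))\\
\longrightarrow H_M^{q+3}(Y,\Z_{(p)}(q))\longrightarrow H^{q+3}(Y,\Z_{(p)}(q)).
\end{multline*}
\item[(c)] The map $H^{q+1}(E,\mu_p^{\otimes q})\to H^{q+1}(E,\Q_p/\Z_p(q))$ is injective.
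\item[(d)] Suppose $\mu_p\subset E$ and $0\neq\chi\in H^1(E,\Z/p)$. If $\chi\cup(f_1)\cdots(f_q)=0$, then $\{f_1,\dots,f_q\}\in K_q^M(E)$ is a norm from $K^M_q(E_\chi)$.
\end{enumerate}
\end{thm}

Let $F$ be perfect. The Milnor operations $Q_e$, $e\geq0$, act on $H^{*,*}$ with bidegree $(2p^e-1,p^e-1)$, and $Q_0$ is the Bockstein $\beta$. We use two of their properties \cite[\S12 and Proposition 13.4]{V1}.
\begin{enumerate}
\item[(Q1)] If $\alpha\in H^{1,1}(Y)$, then $Q_e(\alpha)=(\beta\alpha)^{p^e}$.
\item[(Q2)] If $p$ is odd or $e=0$, then $Q_e$ is a graded derivation. If $p=2$, then $Q_e(xy)-Q_e(x)y-xQ_e(y)$ is a sum of terms $\rho^hQ'(x)Q''(y)$, where $\rho=(-1)\in H^{1,1}(F)$, $h\geq1$, and $Q',Q''$ are nonempty products of Milnor operations.
\end{enumerate}

Let $k$ be a finite field of characteristic $p$. Put $H^i(Y,k(j))=k\otimes H^i(Y,\mu_p^{\otimes j})$, and extend cup products, residues and the $Q_e$ by $k$-linearity. The Frobenius $\phi(\lambda)=\lambda^p$ of $k$ acts on these groups through the first factor, and it commutes with all these operations. Write $\alpha\in k\otimes H^{1,1}(Y)$ as $\sum\lambda_\nu\otimes\alpha_\nu$. Then (Q1) gives
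\begin{equation}\label{eq:semilinear}
Q_e(\alpha)=\sum\lambda_\nu\otimes(\beta\alpha_\nu)^{p^e}=(\beta\phi^{-e}\alpha)^{p^e}.
\end{equation}

\begin{prop}\label{prop:criterion}
Let $F$ be a perfect field of cohomological dimension at most $1$ containing $\mu_p$, and identify $\mu_p$ with $\Z/p$. Let $Y$ be a smooth integral $F$-variety. Suppose that a finite sum
$$
z=\sum_\lambda x_\lambda\,\alpha_{\lambda,1}\cdots\alpha_{\lambda,q},\qquad x_\lambda\in H^1(F,k),\quad\alpha_{\lambda,\nu}\in H^1(Y,k),
$$
vanishes over $F(Y)$, where $q\geq 1$. Let $e_1,\dots,e_q\geq0$ and $m=\sum_l p^{e_l}$. Then the cocycle
$$
\Gamma\longrightarrow H^{2m}(\bar Y,k),\qquad
g\longmapsto\sum_\lambda x_\lambda(g)\,\det\Big((\beta\phi^{-e_l}\bar\alpha_{\lambda,\nu})^{p^{e_l}}\Big)_{1\leq l,\nu\leq q}
$$
is a coboundary. Here $\bar\alpha$ is the restriction of $\alpha$ to $\bar Y$.
\end{prop}

\begin{proof}
All motivic groups in this proof are tensored with $k$. Let $\tau\in H^{0,1}(F)$ be the chosen generator of $\mu_p$. By Theorem \ref{thm:RV}(a) we may regard $\alpha_{\lambda,\nu}$ as an element of $H^{1,1}(Y)$ and $x_\lambda$ as an element of $H^{1,p}(F)$. By the same statement $z$ is the image of some $y\in H^{q+1,q}(Y)$, and
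\begin{equation}\label{eq:tau}
\tau^py=\sum_\lambda x_\lambda\,\alpha_{\lambda,1}\cdots\alpha_{\lambda,q}\quad\text{in }H^{q+1,q+p}(Y),
\end{equation}
because the two sides have the same \'etale image.

The hypothesis on $F$ gives $H^{i,j}(F)=0$ for $i\geq2$. Hence $Q_e(x_\lambda)=0$ for all $e$, and $\rho x_\lambda=0$. Also $Q_e(\tau^p)=0$: for $e\geq1$ this holds by degree, and for $e=0$ because $Q_0$ is a derivation. By (Q2), each $Q_e$ therefore commutes up to sign with multiplication by $\tau^p$ and by $x_\lambda$, and it satisfies the Leibniz rule after multiplication by $x_\lambda$.

Apply $Q_{e_1}\cdots Q_{e_q}$ to \eqref{eq:tau}. Each $Q_e$ raises $i-2j$ by one, and $i-2j=1-q$ for $y$. So $Q_{e_1}\cdots Q_{e_q}(y)=0$, and the left side becomes zero. For the same reason $Q_eQ_{e'}$ vanishes on $H^{1,1}$. On the right side each factor $\alpha_{\lambda,\nu}$ must therefore receive exactly one operation, and we obtain
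$$
\sum_\lambda x_\lambda\det\big(Q_{e_l}\alpha_{\lambda,\nu}\big)_{l,\nu}=0.
$$
Substitute \eqref{eq:semilinear} and pass to \'etale cohomology. The Hochschild--Serre spectral sequence of $\bar Y\to Y$ has only two columns, so it gives an injection
$$
H^1(F,H^{2m}(\bar Y,k))\longrightarrow H^{2m+1}(Y,k).
$$
For $x\in H^1(F,k)$ and $\eta\in H^{2m}(Y,k)$, this map sends the class of $g\mapsto x(g)\bar\eta$ to $x\cup\eta$. The assertion follows.
\end{proof}

\section{Main results}

Let $K/F$ be a Galois extension with group $G\simeq(\Z/p)^r$, $r\geq2$, and let $\epsilon$ be as in Theorem A. Put $k=\F_{p^r}$ and choose an isomorphism $\xi$ from $G$ to the additive group of $k$. We regard $\xi$ as an element of $H^1(F,k)$. Let $M_0=k\oplus k$ with the action
$$
g(u,s)=(u+\xi(g)s,\ s),
$$
and let $M=M_0\otimes\mu_p$. This is a finite group of multiplicative type with character module $\hat M=\Hom(M_0,\Z/p)$.

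The $r$ coordinates of $u$ over $\F_p$ generate the $G$-module $\hat M$. They define a surjection $\Z[G]^r\to\hat M$, and hence an exact sequence
\begin{equation}\label{seq:T}
1\longrightarrow M\longrightarrow P\longrightarrow T\longrightarrow1,\qquad P=R_{K/F}(\Gm)^r.
\end{equation}
This $T$ is the torus of Theorem A. Its character lattice is the kernel of $\Z[G]^r\to\hat M$.

For an $F$-scheme $Y$ and $\gamma\in H^1(Y,M)$, let $a(\gamma)\in H^1(Y,k(1))$ be the image of $\gamma$ under $(u,s)\mapsto s$. For $i\in\Z/r$ put
$$
a_i(\gamma)=\phi^ia(\gamma),\qquad\xi_i=\phi^i\xi.
$$

\begin{lem}\label{lem:unramified}
Let $E/F$ be a field extension and $\gamma_1,\dots,\gamma_q\in H^1(E,M)$. For all $j,i_1,\dots,i_q\in\Z/r$, the class $\xi_j\,a_{i_1}(\gamma_1)\cdots a_{i_q}(\gamma_q)$ lies in $k\otimes H^{q+1}_{nr}(E,\mu_p^{\otimes q})$.
\end{lem}

\begin{proof}
The connecting map of the sequence $0\to k\otimes\mu_p\to M\to k\otimes\mu_p\to0$ is the cup product with $\xi$. Hence $\xi\cup a(\gamma_\nu)=0$ for every $\nu$.

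Let $v$ be a discrete valuation of $E$, trivial on $F$, with residue field $\kappa$. If $\xi$ vanishes over $\kappa$, then so does $\xi_j$, and our class has residue zero. Suppose $\xi_\kappa\neq0$. Taking the residue of $\xi\cup a(\gamma_\nu)$ gives
$$
\partial_v(a(\gamma_\nu))\cdot\xi_\kappa=0
$$
in the $k$-vector space $H^1(\kappa,k)$. So the scalar $\partial_v(a(\gamma_\nu))\in k$ is zero, and so are its images under the powers of $\phi$. Every factor of our class then extends to the valuation ring.
\end{proof}

The functions $u_i=u^{p^i}$ and $s_i=s^{p^i}$, for $i\in\Z/r$, form a $k$-basis of $H^1(M_0,k)=\Hom(M_0,k)$. Let $G$ act on the polynomial ring $k[U,S]$ by
$$
gU=U+\xi(g)S,\qquad gS=S.
$$

\begin{lem}\label{lem:projection}
There is a $G$-equivariant homomorphism of $k$-algebras $\pi:H^*(M_0,k)\to k[U,S]$ such that $\pi(\beta s_\epsilon)=S^{p^\epsilon}$ and $\pi(\beta s_i)=0$ for $i\neq\epsilon$ in $\Z/r$.
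\end{lem}

\begin{proof}
We have $gs_i=s_i$ and $gu_i=u_i-\xi(g)^{p^i}s_i$. Thus $L=H^1(M_0,k)$ is the direct sum of the $G$-stable planes $L_i=ku_i\oplus ks_i$.

If $p$ is odd, then $H^*(M_0,k)=\wedge^*(L)\otimes\mathrm{Sym}^*(\beta L)$. Let $\pi$ kill $L$ and the $\beta L_i$ with $i\neq0$, and put $\pi(\beta u_0)=-U$ and $\pi(\beta s_0)=S$.

If $p=2$, then $H^*(M_0,k)=\mathrm{Sym}^*(L)$. Let $\pi$ kill the $L_i$ with $i\neq0$, and put $\pi(u_0)=U$ and $\pi(s_0)=S$. Here $\beta$ is the $k$-linear extension of squaring on $H^1(M_0,\F_2)$, so $\beta s_i=s_{i-1}^2$. This gives the stated values.
\end{proof}

Let $\gamma\in H^1(T,M)$ be the class of \eqref{seq:T}, and fix $q\geq1$. Consider pairs $(j,I)$ with $j\in\Z/r$ and $I\subset\Z/r$ of cardinality $q$. Call such a pair \emph{admissible} if $I$ contains neither $j$ nor $j+\epsilon$. There are $d_{q+1}$ admissible pairs. Ordering each $I$ arbitrarily, we put
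$$
z_{j,I}=\xi_j\prod_{i\in I}a_i(\gamma)\in H^{q+1}(T,k(q)).
$$

\begin{prop}\label{prop:independent}
The classes $z_{j,I}$ with $(j,I)$ admissible are linearly independent over $k$ in $H^{q+1}(F(T),k(q))$.
\end{prop}

\begin{proof}
Suppose that $\sum c_{j,I}z_{j,I}$ vanishes over $F(T)$ and that some coefficient is nonzero. We have $\phi(z_{j,I})=\pm z_{j+1,I+1}$. After applying a power of $\phi$ we may therefore assume that $c_{r-1,I_0}\neq0$ for some $I_0$. By admissibility we may regard $I_0$ as a subset of $\{\epsilon,\dots,r-2\}$. Put
\begin{equation}\label{eq:degree}
d=\sum_{i\in I_0}p^i<p^{r-1}.
\end{equation}
We reach a contradiction in three steps.

a) \emph{Change of the base field.} The relation persists over every extension of $F$ which is linearly disjoint from $K$. We first adjoin $\mu_p$, an extension of degree prime to $p$. Every field has a regular extension which is pseudo-algebraically closed, and such a field has cohomological dimension at most $1$ \cite[Proposition 13.4.6 and Theorem 11.6.2]{FJ}. We pass to such an extension and then to its perfect closure. Now $F$ satisfies the hypotheses of Proposition \ref{prop:criterion}, the map $\Gamma\to G$ is still surjective, and $M(F^{sep})=M_0$.

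b) \emph{Change of the variety.} Let $N=p^r$. The torus $P$ acts freely by scalar multiplication on
$$
V=R_{K/F}(\mathbb A^N\setminus\{0\})^r.
$$
Put $Y=V/M$, a smooth integral variety, and let $\gamma'\in H^1(Y,M)$ be the class of $V\to Y$. The first coordinate of $\mathbb A^N$ defines a $P$-equivariant map from a dense open subset of $V$ onto $P$. It induces a dominant rational map $Y\dashrightarrow T$, under which $\gamma$ pulls back to $\gamma'$. Hence the class
$$
\sum c_{j,I}\,\xi_j\prod_{i\in I}a_i(\gamma')\in H^{q+1}(Y,k)
$$
vanishes over $F(Y)$.

The variety $\bar V$ is a product of copies of $\mathbb A^N\setminus\{0\}$, so $H^i(\bar V,k)=0$ for $0<i\leq2N-2$. The natural map $H^i(M_0,k)\to H^i(\bar Y,k)$ is therefore bijective for $i\leq2N-2$. It is $\Gamma$-equivariant, is compatible with products and with $\beta$, and sends $s_i$ to the restriction of $a_i(\gamma')$.

c) \emph{Comparison of degrees.} Apply Proposition \ref{prop:criterion} with $\{e_1,\dots,e_q\}=J$, where $J=\{i-\epsilon: i\in I_0\}$. Here $m=d/p^\epsilon<N$. By b), the cocycle
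$$
g\longmapsto\sum_{j,I}c_{j,I}\,\xi(g)^{p^j}D_I,\qquad
D_I=\det\big((\beta s_{i-e})^{p^e}\big)_{e\in J,\ i\in I},
$$
is a coboundary with values in $H^{2m}(M_0,k)$.

By Lemma \ref{lem:projection}, the image under $\pi$ of the $(e,i)$ entry is $S^{p^{e+\epsilon}}$ if $i=e+\epsilon$ in $\Z/r$, and is zero otherwise. Thus $\pi(D_{I_0})=\pm S^d$, and $\pi(D_I)=0$ for $I\neq I_0$. So there is a polynomial $f\in k[U,S]$ with
$$
f(U+xS,S)-f(U,S)=\sum_{j=0}^{r-1}c_{j,I_0}\,x^{p^j}S^d\qquad\text{for all }x\in k,
$$
where $c_{j,I_0}=0$ if $(j,I_0)$ is not admissible. We may replace $f$ by its homogeneous part of degree $d$. Setting $U=0$ and $S=1$, we get
$$
f(x,1)-f(0,1)-\sum_{j=0}^{r-1}c_{j,I_0}\,x^{p^j}=0\qquad\text{for all }x\in k.
$$
By \eqref{eq:degree}, the left side is a polynomial in $x$ of degree exactly $p^{r-1}$. It cannot have $p^r$ roots.
\end{proof}

We can now prove Theorem A, with the finite coefficients of Colliot-Th\'el\`ene's problem.

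\begin{thm}\label{thm:A}
Let $T$ be the torus in \eqref{seq:T}. For every $n\geq2$, the groups $\Hb^n_{nr}(F(T),\mu_p^{\otimes(n-1)})$ and $\Hb^n_{nr}(F(T),\Q/\Z(n-1))$ contain $(\Z/p)^{d_n}$.
\end{thm}

\begin{proof}
Take $q=n-1$. The classes $z_{j,I}$ are unramified by Lemma \ref{lem:unramified}. They vanish at $1\in T$, because $\gamma$ does. By Proposition \ref{prop:independent}, the space $k\otimes\Hb^n_{nr}(F(T),\mu_p^{\otimes q})$ has dimension at least $d_n$ over $k$. This proves the first assertion, and the second follows from Theorem \ref{thm:RV}(c).
\end{proof}

\begin{cor}\label{cor:fields}
Let $F$ be a global field, a finitely generated transcendental extension of any field, or a finite extension of $\Q_p$, with $\mathrm{char}(F)\neq p$. For every $n_0$ there is an $F$-torus $T$ such that $\Hb^n_{nr}(F(T),\Q/\Z(n-1))$ has an element of order $p$ for all $2\leq n\leq n_0$.
\end{cor}

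\begin{proof}
By Kummer theory, some finite separable extension $F'/F$ has a Galois extension with group $(\Z/p)^{n_0+1}$. Let $T'$ be the $F'$-torus given by Theorem \ref{thm:A}, and let $z$ be an unramified class of order $p$ on $T'$ which vanishes at $1$.

Put $T=R_{F'/F}(T')$. The decomposition $F'\otimes_FF'=F'\times F''$ gives $T_{F'}=T'\times T''$. The class $\mathrm{cor}_{F'/F}(\mathrm{pr}_1^*z)$ on $T$ is unramified and vanishes at $1$. Extend scalars to $F'$ and restrict this class to $T'\times\{1\}$. In the base change formula for the corestriction, the factor $F'$ contributes $z$. The factor $F''$ contributes a corestriction of the value $z(1)=0$. So the class has order $p$.
\end{proof}

For $q\leq2$ the third term in Theorem \ref{thm:RV}(b) is zero, so the first map is surjective. The next result shows that, for toric varieties, this does not extend to any larger $q$. Let $X$ be a smooth projective equivariant compactification \cite{CHS} of the torus $T$ in \eqref{seq:T}.

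\begin{cor}\label{cor:exotic}
Let $3\leq q\leq r-1-\epsilon$. Then the map
$$
H^{q+2}(X^q,\Z_{(p)}(q))\longrightarrow H^{q+1}_{nr}(F(X^q),\Q_p/\Z_p(q))
$$
is not surjective. For $q=3$, the group $CH^3(X^3)$ has an element of order $p$ whose class in $H^6(X^3,\Z_{(p)}(3))$ is zero.
\end{cor}

\begin{proof}
Let $\sigma_\nu:X^q\to X^q$ replace the $\nu$-th coordinate by $1$. The idempotent $\Pi=\prod_\nu(1-\sigma_\nu^*)$ acts compatibly on both groups.

Choose an admissible pair $(j,\{i_1,\dots,i_q\})$ and consider the class $\xi_j\prod_\nu a_{i_\nu}(\mathrm{pr}_\nu^*\gamma)$ on $T^q$. It is unramified by Lemma \ref{lem:unramified}, and it is killed by every $\sigma_\nu^*$. It is nonzero over $F(T^q)$, since its restriction to the diagonal is nonzero over $F(T)$ by Proposition \ref{prop:independent}. Taking a component with respect to a basis of $k$ and using Theorem \ref{thm:RV}(c), we obtain an element $z$ of order $p$ in the target with $\Pi z=z$.

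We have $H^1(\bar X,\Z/p)=0$. By the K\"unneth formula $\Pi H^i(\bar X^q,\Z/p)=0$ for $i<2q$. The Hochschild--Serre spectral sequence then gives $\Pi H^i(X^q,\mu_p^{\otimes q})=0$ for $i<2q$. Since $q+2<2q$, the group $\Pi H^{q+2}(X^q,\Z_{(p)}(q))$ is $p$-divisible.

On the other hand $X^q$ is rational over $K$, so its unramified classes become constant over $K$. As $\Pi$ kills constants, the image of $\Pi$ on the target is killed by $[K:F]=p^r$. The map is therefore zero on the image of $\Pi$, and $z$ has no preimage. The last assertion follows from Theorem \ref{thm:RV}(b), because $H^6_M(X^3,\Z(3))=CH^3(X^3)$.
\end{proof}

We turn to norm one tori. Let $F$, $\chi$, $\psi_i$ and $W$ be as in Theorem B. Put $q=n-1$ and $\psi_i'=\chi-\psi_i$. A point of $W$ is a tuple $(y,y_1,y_1',\dots,y_q,y_q')$, with entries in the factors $F_\chi$, $F_{\psi_i}$, $F_{\psi_i'}$ of $A$, such that
\begin{equation}\label{eq:W}
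N(y)\prod_{i=1}^qf_if_i'=1,\qquad f_i=N(y_i),\quad f_i'=N(y_i').
\end{equation}
Here $N$ denotes the norm of the relevant factor. Define
$$
z=\chi\cup(f_1)\cdots(f_q)\in H^{q+1}(W,\mu_p^{\otimes q}).
$$

\begin{lem}\label{lem:Wunramified}
The class $z$ is unramified over $F(W)$.
\end{lem}

\begin{proof}
Since $f_i$ and $f_i'$ are norms, $\psi_i\cup(f_i)=0$ and $\psi_i'\cup(f_i')=0$. Since $\chi$ is unramified, $\chi\cup(-1)=0$ over $F$. Using $\chi=\psi_i+\psi_i'$ and $(f_i)(f_i)=(-1)(f_i)$, we get
\begin{equation}\label{eq:relations}
\chi\cup(f_i')(f_i)=0,\qquad\chi\cup(f_i)(f_i)=0.
\end{equation}

Let $v$ be a discrete valuation of $F(W)$, trivial on $F$. If $p$ divides every $v(f_i)$, then $\partial_v(z)=0$. Otherwise we may assume that $p\nmid v(f_1)$. The residue of $\psi_1\cup(f_1)=0$ shows that $\psi_1$ vanishes over the residue field, and hence over the completion. Over the completion we thus have $\chi\cup(f_1')=\psi_1'\cup(f_1')=0$, and \eqref{eq:W} gives
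$$
\chi\cup(f_1)=-\sum_{i\geq2}\chi\cup\big((f_i)+(f_i')\big).
$$
Multiply by $(f_2)\cdots(f_q)$ and use \eqref{eq:relations}. This shows that $z$ vanishes over the completion, so $\partial_v(z)=0$.
\end{proof}

\begin{lem}\label{lem:Wpoint}
There are a field $E\supset F$ and a point of $W(E)$ at which $z$ is nonzero.
\end{lem}

\begin{proof}
After an extension of degree prime to $p$, which preserves the hypotheses, we may assume that $F$ contains a primitive $p$-th root of unity $\zeta$. Let $\F$ be the residue field of $F$. Let $K$ now denote the compositum of the $F_{\psi_i}$, and let $G=\Gal(K/F)\simeq(\Z/p)^q$. The extension $K/F$ is totally ramified, because $\chi$ is not in the span of the $\psi_i$.

a) \emph{The field.} The affine map $\theta(t)=\zeta t+1$ has order $p$. Let $G$ act on $K(t_1,\dots,t_q)$ by its natural action on $K$ and by $gt_i=\theta^{\psi_i(g)}(t_i)$. Let $E_0$ be the fixed field. Then $K(t_1,\dots,t_q)=K\otimes_FE_0$, and $t_i$ lies in $F_{\psi_i}\otimes_FE_0$. Let $b_i\in E_0$ be its norm.

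The Gauss valuation $v_0$ of $K(t_1,\dots,t_q)$ is $G$-invariant. Its residue field is $\F(t_1,\dots,t_q)$, on which $G$ acts faithfully by $t_i\mapsto t_i+\psi_i(g)$. Hence the residue field of $E_0$ at $v_0$ is the fixed field $\F(\bar b_1,\dots,\bar b_q)$, where $\bar b_i=t_i^p-t_i$ is the residue of $b_i$.

Compose $v_0$ successively with the discrete valuations at $t_1=\infty,\dots,t_q=\infty$. We get a $G$-invariant valuation $v$ of rank $q+1$ with residue field $\F$. Let $E$ be the henselization of $E_0$ at $v$, and let $\varpi\in E_0$ be a uniformizer for $v_0$. The valuation of $E$ is a composite of $q+1$ discrete valuations with successive uniformizers
\begin{equation}\label{eq:uniformizers}
\varpi,\ b_1^{-1},\ \dots,\ b_q^{-1},
\end{equation}
and its residue field is $\F$.

b) \emph{The point.} The extension $E_\chi/E$ is unramified of degree $p$. Since $v$ is $G$-invariant, $E_{\psi_i}=F_{\psi_i}\otimes_FE$ is a field. It is ramified over $E$, since $v(t_i)=v(b_i)/p$. In particular $\psi_i'$ is nonzero over $E$.

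The field $E_\chi E_{\psi_i}=E_\chi E_{\psi_i'}$ is unramified over both $E_{\psi_i}$ and $E_{\psi_i'}$, so these two fields have the same value group. Take $y_i=t_i$, and choose $y_i'\in E_{\psi_i'}$ with $v(y_i')=-v(t_i)$. Then $\prod_iN(y_i)N(y_i')$ is a unit of $E$. As $E$ is henselian with finite residue field, every unit is a norm from $E_\chi$. So we can choose $y$ satisfying \eqref{eq:W}. The value of $z$ at this point is $\chi\cup(b_1)\cdots(b_q)$.

c) \emph{The value.} Suppose that this value is zero. By Theorem \ref{thm:RV}(d) and the projection formula, the symbol $\{\varpi,b_1,\dots,b_q\}$ is a norm from $K^M_{q+1}(E_\chi)$. Let
$$
\partial:K^M_{q+1}(E)\longrightarrow K_0^M(\F)=\Z
$$
be the composite of the $q+1$ tame symbols. Tame symbols commute with norms, and $E_\chi/E$ has residue degree $p$ at every stage. So $\partial$ maps norms into $p\Z$. But $\partial\{\varpi,b_1,\dots,b_q\}=\pm1$ by \eqref{eq:uniformizers}, a contradiction.
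\end{proof}

These two lemmas give Theorem B.

\begin{thm}\label{thm:B}
The class $z$ defines an element of order $p$ in $\Hb^n_{nr}(F(W),\Q/\Z(n-1))$.
\end{thm}

\begin{proof}
It is unramified by Lemma \ref{lem:Wunramified} and vanishes at $1$. It is nonzero over $F(W)$ by Lemma \ref{lem:Wpoint}. Now apply Theorem \ref{thm:RV}(c).
\end{proof}

\begin{rem*}
The algebra $A$ in Theorem B is not a field. For the norm one torus of a Galois extension with group $(\Z/p)^r$, $p$ odd, the group $\Hb^3_{nr}$ has a summand of rank $\binom r3$ by \cite{LW}. Our methods do not decide whether $\Hb^n_{nr}$ of that torus is nonzero over every base field for $4\leq n\leq r$.
\end{rem*}

\begin{exa*}
(1) Let $F=\Q$, and let $K$ be the compositum of the cyclic cubic fields of conductors $7$, $13$, $19$ and $31$. For the torus $T$ in \eqref{seq:T}, the groups $\Hb^2_{nr}$, $\Hb^3_{nr}$ and $\Hb^4_{nr}$ contain $(\Z/3)^{12}$, $(\Z/3)^{12}$ and $(\Z/3)^4$ respectively.

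(2) Let $p$ be odd, $F=\mathbb C(t)$ and $K=F(\sqrt[p]{t-1},\dots,\sqrt[p]{t-r})$. Then $F$ has cohomological dimension one, and $\Hb^n_{nr}(F(T),\Q/\Z(n-1))\neq0$ for all $2\leq n\leq r$.

(3) Let $p$ be odd. By Chebotarev's theorem there are distinct primes $\ell_1,\dots,\ell_r\equiv1\pmod p$, each a $p$-th power modulo the others. Let $K/\Q$ be the compositum of the cyclic fields of degree $p$ and conductors $\ell_i$. All decomposition groups of $K/\Q$ are cyclic. A torus split by a cyclic extension is a direct factor of a rational variety, by the theorem of Endo and Miyata (see \cite{CS}). Hence $\Hb^n_{nr}(\Q_v(T),\Q/\Z(n-1))=0$ for every place $v$ and every $n$. Yet the group over $\Q$ is nonzero for all $2\leq n\leq r$.

(4) Let $F=\Q_2(i)$ with $i^2=-1$. The elements $5$, $i$, $1+i$, $1+2i$ form a basis of $F^*/F^{*2}$, and $F(\sqrt5)/F$ is unramified. Put
$$
A=F(\sqrt5)\times\prod_{c\in\{i,\,1+i,\,1+2i\}}\big(F(\sqrt c)\times F(\sqrt{5c})\big).
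$$
The norm one torus $W$ of $A$ has dimension $13$, and $\Hb^4_{nr}(F(W),\Q/\Z(3))\neq0$.
\end{exa*}

\end{document}
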